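# Why do three parties agree, and how long do they need?

Claude

*Autonomous unpublished manuscript*

**Abstract:** For the Sznajd model with bounded confidence we prove that three equally strong opinions end in a consensus with probability tending to one in high dimension $d$, uniformly in the lattice size $L$. Mean field theory predicts a tie, which is broken by a correlation of order $1/d$. For $L$ up to $\exp(d^K)$ three parties need of order $\ln L$ sweeps, while four need at least of order $L$.

&nbsp;

In a coalition of three parties the middle one can talk to both partners. In a coalition of four, nobody can talk to everybody. Stauffer [1] simulated this situation with the Sznajd model [2,3] in two to five dimensions, and mostly found agreement for three parties and failure for four.

The success of three parties is not obvious, since the centre also loses members to both sides. When Schulze [4] let agents at any distance form the convincing pair, only about half of the runs succeeded. Timpanaro and Prado [5] showed that in mean field theory the equal-strength start lies exactly on the border of the basin of consensus, and saw in network simulations that this border is slightly displaced. We know of no derivation of such a displacement. Here we derive it on the lattice and prove that it decides the outcome, even though it vanishes as $d\to\infty$.

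We use the model of [1]. Each of the $N=L^d$ sites of a hypercubic lattice with free boundaries holds an opinion $\sigma_t(x)\in\{1,\dots,Q\}$. Initially these are independent and uniform. A bond *addresses* the neighbours of its two ends, other than the ends themselves. With $D=2d$, each bond rings at rate $D^{-2}$. If its ends then share an opinion $q$, all addressed sites with opinion $q\pm1$ switch to $q$. This is random sequential updating in continuous time. One sweep, meaning on average $N$ choices of a site and a direction, lasts a time $4d$.

**Theorem 1.** *Let $Q=3$ and fix an integer $K\ge1$.*

*(a) For all large $d$ and every $L\ge2$, all sites end in opinion 2 with probability at least $1-\exp(-d^K)$.*

*(b) With probability tending to one as $d\to\infty$, uniformly in $2\le L\le\exp(d^K)$, this takes between $\frac15\ln L$ and $2\ln L$ sweeps.*

**Theorem 2.** *Let $Q$ be even. For all $d$, $L$ and integers $n\ge1$, the probability of a consensus within $n$ sweeps is at most $2\exp[-\frac23(L/(550n))^d]$.*

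In [1] a run fails if it has not agreed after $10^4$ sweeps. Under this rule, for every fixed $L$ between $1.1\times10^7$ and $e^{5000}$, the failure probability therefore tends to 0 for $Q=3$ and to 1 for $Q=4$ as $d\to\infty$.

[Theorem 1 is the main result. It does not reach the dimensions simulated in [1], nor does it show that failures disappear as $L\to\infty$ at fixed $d$. Theorem 2 is an elementary complement. It also holds for $Q=2$, and it leaves open what four parties do in unlimited time. The closest rigorous work we know is that of Morris [6] on zero-temperature Glauber dynamics, which needs an initial bias of order $\sqrt{(\ln d)/d}$. From [6,7] we borrow the plan of controlling a minority at a fixed distance from every site and then passing to large blocks.]

We first bound the spread of influence. We then compute the $1/d$ term, let it grow, remove the last dissenters, and finally lift the restriction on $L$. Constants $c,C>0$ and all error bounds are independent of $L$ and of the sites involved.

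Let $D_x\in[d,2d]$ be the degree of $x$. A *path* from $x$ is a two-step walk $x,y,z$ with $z\ne x$. These paths correspond to the bonds $yz$ addressing $x$. Thus $x$ is addressed at a rate $r_x$, which lies in $[\frac15,1]$ for $d\ge5$. Let $P$ be the adjacency matrix divided by $D$. It is symmetric, with row sums at most 1.

The *ancestors* of $x$ at time $t$ are found by starting from $\{x\}$, going back to time 0, and adding both ends of every ringing bond that addresses a current member. Given the clocks, the initial opinions of the ancestors determine $\sigma_t(x)$. Counting chains of rings gives the standard bound (compare [8])

$$\Pr(v\text{ is an ancestor of }x)\le G_t(x,v),\qquad G_t=e^{t(P+P^2)}.\tag1$$

In graph distance, $\sum_v2^{|v-x|}G_t(x,v)\le e^{6t}$. Hence

$$\Pr(\text{some ancestor is farther than }R\text{ from }x)\le2^{-R}e^{6t}.\tag2$$

We call this event an *escape*. Whether it occurs, and the value of $\sigma_t(x)$ if it does not, depend only on the initial opinions and clocks within distance $R+2$ of $x$.

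*Proof of Theorem 2.* A ball of radius $100dn$ has at most $2^d\binom{100dn+d}{d}\le(550n)^d$ sites. So we can choose $m\ge(L/(550n))^d$ sites at mutual distances above $100dn$. Take $t=4dn$ and $R=48dn$, which makes (2) smaller than $e^{-9}$.

The events "escape, or $\sigma_t(x)\le Q/2$" at these sites are independent. By the reflection $q\to Q+1-q$, each has probability at most $(1+e^{-9})/2<e^{-2/3}$. A consensus on an opinion at most $Q/2$ requires all of them. The other opinions are treated alike. ∎

From now on $Q=3$, $d$ is large, and $a_t(x)$ is the indicator of $\sigma_t(x)\ne2$. We need the bounds

$$P^n(x,y)\le C_jd^{-j}\quad(n\ge2j),\qquad P^n(x,y)\le Cd^{-2}\quad(n\ge2,\ x\ne y).\tag3$$

For the first, $P^n(x,y)$ is at most the $2j$-step return probability on $\mathbb Z^d$, and a closed walk of $2j$ steps uses at most $j$ axes. For the second, use the first when $n\ge4$. Distinct sites are joined by at most 2 walks of length two and $3D$ walks of length three.

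**Lemma 1.** *Let the initial opinions be independent, possibly deterministic.*

*(a) If $\varphi,\psi$ are indicators depending on disjoint sets of at most two sites each, then for $t\le16\ln d$,*
$$|\mathrm{Cov}(\varphi(\sigma_t),\psi(\sigma_t))|\le C(1+t)^C/d .$$

*(b) For even $k$ and $0<\varepsilon\le1$, the probability that $P^ka_t(x)$ exceeds its mean by $\varepsilon$ is at most $\exp(-c_k\varepsilon^2d^{k/2-1}e^{-4t})$.*

*Proof.* Reveal the initial opinions one by one, and then the clocks in the order of time. Conditional expectations form martingales. By (1), changing the opinion at $v$ when a time $s$ remains alters the final opinion at $x$ with probability at most $G_s(x,v)$.

(a) The covariance is the expected sum of the products of the jumps of the two martingales. Two sites $v,v'$ are addressed together at rate at most $D(P^2+P^3)(v,v')$, the two terms counting neighbours of the same end and of different ends. So the covariance is bounded in modulus by a sum of at most four terms

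$$G_{2t}(x,y)+D\int_0^t\big((P^2+P^3)G_{2s}\big)(x,y)\,ds,\qquad x\ne y .$$

Expand the exponentials. By (3), the orders below $2j$ give at most $C_j(1+t)^{2j}/d$, and the others at most $C_je^{4t}d^{1-j}$. Take $j=66$.

(b) Now the effect of $v$ is at most $(P^kG_s)(x,v)$. This is at most $C_kd^{-k/2}e^{2s}$, and its sum over $v$ is at most $e^{2s}$. So the jumps are at most $\beta=2DC_kd^{-k/2}e^{2t}$, and the predictable quadratic variation is at most $\nu=\beta e^{2t}$. Freedman's inequality [9] bounds the probability by $\exp[-\varepsilon^2/(2\nu+2\beta\varepsilon)]$. ∎

Let $\rho_x(t)=\Pr(\sigma_t(x)=2)$. By reflection symmetry, opinions 1 and 3 each have probability $(1-\rho_x)/2$, and

$$\begin{aligned}\dot\rho_x&=\frac2{D^2}\sum_{\rm paths}\big[\Pr(\sigma(x)=1,\ \sigma(y)=\sigma(z)=2)-\Pr(\sigma(x)=2,\ \sigma(y)=\sigma(z)=1)\big]\\&=\frac1{D^2}\sum_{\rm paths}\big[f(\rho_x,\rho_y,\rho_z)+\eta_{xyz}(t)\big].\end{aligned}\tag4$$

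Here $f=(1-\rho_x)\rho_y\rho_z-\frac12\rho_x(1-\rho_y)(1-\rho_z)$ is the value for independent sites, and $\eta$ is the correction. We have

$$f(\rho,\rho,\rho)=\tfrac32\rho(1-\rho)(\rho-\tfrac13),$$

which vanishes at our starting point. The next lemma shows that $\eta$ favours the centre.

**Lemma 2.** *There is a continuous function $I$, with $I(\tau)>0$ for all $\tau>0$, such that for paths using two different axes*

$$\eta_{xyz}(t)=\frac{2}{27D_x}\,I\!\left(\frac{D_x^2\,t}{9D^2}\right)+o(1/d),$$

*uniformly on bounded time intervals.*

*Proof.* For nonempty $U\subset\{x,y,z\}$ and opinions $(i_u)_{u\in U}$, put

$$\varphi(\sigma)=\prod_{u\in U}\big(1_{\{\sigma(u)=i_u\}}-\tfrac13\big),\qquad H_U=E\varphi(\sigma_t).$$

Let $\xi$ be the uniform start, and $\xi^b$ the result of letting the bond $b$ act on it. With superscripts denoting the start, Kolmogorov's backward equation gives exactly

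$$H_U=\frac1{D^2}\int_0^t\sum_bE\big[\varphi(\sigma_s^{\xi^b})-\varphi(\sigma_s^{\xi})\big]\,ds.\tag5$$

Condition on the clocks, and let $Z$ be the set of ancestors of $x,y,z$ at time $s$. A bond *touches* its ends and the sites it addresses. An update by an independent uniform pair preserves the uniform law of a site. Hence only bonds touching at least two sites of $Z$ contribute to (5), and there are at most $Cd|Z|^2$ of these.

The size $|Z|$ is dominated by a branching process in which each particle adds two more at rate 1. All its moments are thus bounded on bounded time intervals, and $H_U=O(1/d)$. Expanding the indicators about $\frac13$, we find that the joint probability of $(i_x,i_y,i_z)$ exceeds the product of its marginals by

$$\tfrac13(H_{xy}+H_{xz}+H_{yz})+H_{xyz}+O(d^{-2}).\tag6$$

While $Z$ is being built, each ring attaches a path to a current member. Rings whose two steps do not lie on two different, so far unused axes have total rate $O(|Z|^2/d)$. The other rings occur at rate $r+O(|Z|/d)$ per member, where $r=D_x^2/D^2$.

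So with probability $1-O(1/d)$, the set $Z$ is a tree whose bonds all lie on different axes. It can then be coupled to three independent *branches*, rooted at $x,y,z$, in which every site receives new paths at rate $r$. By the moment bounds, the exceptional event contributes $o(1/d)$ to (5).

On such a tree, consider the bonds touching two or more sites. Those lying wholly in the subspace of the used axes are bounded in number by a polynomial in $|Z|$, and are negligible. The others form families of $D_x-O(|Z|)$ equivalent bonds:

- A *star* consists of the bonds leaving a site of the tree along unused axes. They contain that site and address all its tree neighbours.
- A *corner* consists of the bonds leaving, along unused axes, the fourth corner of the square spanned by a two-step path of the tree. They address the two ends of that path.
- The *translates* of a tree bond by one step along an unused axis address the two ends of that bond.

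The list is complete because a site outside that subspace has at most one neighbour in it. An untouched branch gives its root an independent uniform opinion, so a family contributes only if it touches every branch of $U$.

The ends of the bond share a given opinion $q$ with probability $\frac19$. If they differ, nothing changes. For $|U|\ge2$ the subtracted term in (5) has mean zero even given the ends. Use the time $\tau=rs/9$, so that $D_x\,ds/(9D^2)=d\tau/D_x$. A site addressed by uniform pairs has generator $-\Delta$, where

$$\Delta=\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix}.$$

Put $M(\tau)=\Delta e^{-\tau\Delta}$. Given $q$, the branches are independent, and a root can be affected in three ways.

1. The root is addressed. Its law is $(1+\Delta_{qi})/3$ at first, and $(1+M_{qi})/3$ at time $\tau$.
2. The root is the centre of the star. It starts at $q$. Every later ring addressing it reads one site with the law in case 1 and one uniform site. Its law $\gamma^q(\tau)$ is thus that of the chain which jumps to each adjacent opinion $j$ at rate $1+M_{qj}(\tau)$.
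3. A corner addresses one neighbour of the root in the root's own branch. There is one such neighbour for each ring addressing the root. Summed over these rings, the deviation of the root's law from uniform is
$$\tfrac13\int_0^\tau\big(M(\tau')\Delta e^{-(\tau-\tau')\Delta}\big)_{qi}\,d\tau'=\tfrac\tau3(\Delta M)_{qi}.$$

For $U=\{x,y\}$ or $\{y,z\}$, the contributions come from two stars, the translates, and the corners on either side. For $\{x,z\}$ they come from the star at $y$ and the corner of $x,y,z$. Only the star at $y$ touches all three branches. Using $\sum_qM_{qi}=0$, we obtain $H_U=D_x^{-1}\int_0^{rt/9}\chi_U\,d\tau+o(1/d)$, with

$$\begin{aligned}\chi_{xy}(i,j)=\chi_{yz}(i,j)&=\tfrac13\sum_q(\gamma^q_iM_{qj}+\gamma^q_jM_{qi})+\tfrac19A_{ij},\qquad A=(1+2\tau\Delta)M^2,\\ \chi_{xz}(i,j)&=\tfrac29(M^2)_{ij},\\ \chi_{xyz}(i,j,l)&=\tfrac19\sum_qM_{qi}(\gamma^q_j-\tfrac13)M_{ql}.\end{aligned}$$

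The $xy$ and $xz$ terms are symmetric in $i,j$ and cancel in (4). By (6), the stated formula holds with $I(\tau)=\int_0^\tau J$, where

$$J=A_{22}-A_{11}+6\sum_q(\gamma^q_2M_{q2}-\gamma^q_1M_{q1})+3\sum_q(\gamma_2^q-\gamma_1^q)M_{q1}M_{q2}.\tag7$$

It remains to find the sign. Put $w=e^{-\tau}$ and $h=(1+3\tau)w^3$. The first two rows of $M$ are

$$\big(\tfrac12(w^3+w),\,-w^3,\,\tfrac12(w^3-w)\big),\qquad(-w^3,\,2w^3,\,-w^3),$$

and the case $q=3$ is the mirror image of $q=1$. The chain in case 2 obeys $d\gamma^q_2/d\tau=1+M_{q2}-3\gamma_2^q$. This gives

$$\gamma^2=\tfrac13(1-h,\,1+2h,\,1-h),\qquad\gamma^1_2=\tfrac13(1-h),\qquad g:=\gamma^1_1-\gamma^1_3\le\tfrac13(2+h).$$

The two sums in (7) are then $\frac12(3hw^3-gw)$ and $-\frac12w^3(3hw^3-gw)$. Hence

$$J=J_1+\tfrac32(2-w^3)(3hw^3-gw)\ \ge\ J_1+J_2,$$

where

$$J_1=\tfrac92(1+6\tau)w^6-\tfrac12(1+2\tau)w^2,\qquad J_2=\tfrac12(2-w^3)\,w\,(9hw^2-2-h).$$

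The sign of $J_2$ is that of the decreasing function $9w^2-1-2/h$. At $\tau=\frac13$ this function equals $9e^{-2/3}-1-e>0$. Also $J_1>0$ on $[0,\frac13]$, since $9w^4>1$ there. So $I>0$ on $(0,\frac13]$.

For $\tau\ge\frac13$,

$$\int_0^\tau J_1=1-\tfrac32(1+3\tau)w^6+\tfrac12(1+\tau)w^2\ge1-3e^{-2}>0.59 .$$

Since $J_2$ changes sign only once, from positive to negative,

$$\int_0^\tau J_2\ge\min\Big(0,\int_0^\infty J_2\Big)=\tfrac12\Big(\tfrac92-\tfrac43-\tfrac72-\tfrac78+\tfrac{10}{49}\Big)>-0.51 .$$

So $I>0.08$ for $\tau\ge\frac13$. ∎

The instability of the mean field fixed point now amplifies this small push.

**Lemma 3.** *For every $\varepsilon>0$ and all large $d$ there is a time $T\le16\ln d$ with $\rho_x(T)\ge1-\varepsilon$ for all $x$.*

*Proof.* Let $m(t)=\min_x\rho_x(t)-\frac13$. The function $f$ increases in its last two arguments. So (4), taken at a minimizing site, gives for almost every $t$

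$$\dot m\ge\alpha(t)\,m+\bar\eta(t),\qquad\alpha=\tfrac32r_x\rho_x(1-\rho_x),\qquad\bar\eta=D^{-2}\sum_{\rm paths}\eta_{xyz}.$$

Here $0\le\alpha\le\frac38$, and $\alpha\ge\frac1{15}$ when $0\le m\le\frac16$. With $\Lambda(t)=\int_0^t\alpha$, we get

$$m(t)\ge e^{\Lambda(t)}\int_0^te^{-\Lambda(s)}\bar\eta(s)\,ds.\tag8$$

Lemma 1(a) bounds every $|\eta_{xyz}(s)|$ by $C(1+s)^C/d$, and straight paths have total weight $O(1/d)$. By Lemma 2, the interval $[0,1]$ therefore contributes at least $2c/d$ to the integral, for some $c>0$. Choose a constant $t_0>1$ with

$$\int_{t_0}^\infty C(1+s)^Ce^{-(s-1)/15}ds<c/2 .$$

By Lemma 2 again, any part of $[1,t_0]$ contributes at least $-o(1/d)$. As long as $m$ has stayed in $[0,\frac16]$ since time 1, the times after $t_0$ contribute at least $-c/(2d)$. During that period (8) gives $m(t)\ge ce^{(t-1)/15}/d$.

Thus $m$ cannot return to 0, and it reaches $\frac16$ by time $15\ln d+O(1)$. From then on $\dot m\ge\varepsilon/40-o(1)$ until $\min\rho_x$ reaches $1-\varepsilon$, which takes a bounded further time. ∎

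A large majority is not yet a consensus, because the minority might survive in clusters. We show next that it stays too thinly spread to defend itself.

**Lemma 4.** *Fix $K$. For all large $d$ and all $L,t\le\exp(d^K)$,*

$$\sum_x\Pr(\sigma_t(x)\ne2)\le d^3Ne^{-t/6}+\exp(-d^K).$$

*Proof.* When $yz$ addresses $x$, the new value of $a(x)$ is at most the majority of $a(x),a(y),a(z)$. So the drift of $a(x)$ is at most $-a(x)/5+D^{-2}\sum_{\rm paths}\mathrm{maj}$, and

$$\mathrm{maj}\le a(y)+a(z),\qquad\mathrm{maj}\le a(x)a(y)+a(y)a(z)+a(x)a(z).\tag9$$

Let $k=2K+136$. Call a configuration *sparse* if $P^ka(x)\le\varepsilon$ for all $x$, with $\varepsilon$ chosen below.

Start from a fixed sparse configuration. The first bound in (9) gives

$$Ea_t\le e^{-t/5}G_ta_0\le e^{-t/5}\sum_{j<k}\frac{(2t)^j}{j!}+\varepsilon e^{2t}.$$

Choose a constant $t_1$, and then $\varepsilon\le90^{-k}$, so that this is at most $\frac1{100}$ at $t=t_1$. By the second bound in (9) and Lemma 1(a), the maximum $u=\max_xEa_t(x)$ satisfies

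$$\dot u\le-u/5+3u^2+o(1)$$

on bounded time intervals. Hence there is a constant $s\ge1$ with $u\le\varepsilon/2$ throughout $[s,2s]$. By Lemma 1(b), at any given time in $[s,2s]$ the configuration is again sparse, except with probability $N\exp(-d^{K+2})$.

For the random start, apply Lemma 3 with $\varepsilon/2$ and then Lemma 1(b), noting that $e^{4T}\le d^{64}$. The configuration at time $T$ is sparse, with the same error bound. For $t\ge T+s$, divide $[T,t]$ into steps of length between $s$ and $2s$. The configuration at time $t$ is then sparse except with probability $(1+t)N\exp(-d^{K+2})$.

Write $|a|=\sum_xa(x)=\langle a,a\rangle$. A sparse configuration has $\langle a,P^ka\rangle\le\varepsilon|a|$. Since $P$ is symmetric and $k$ is even, Jensen's inequality for the spectral measure gives $\langle a,P^ja\rangle\le\varepsilon^{j/k}|a|$ for $j=1,2$. By (9), the drift of $|a|$ is then at most

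$$-|a|/5+2\langle a,Pa\rangle+\langle a,P^2a\rangle\le-|a|/6 .$$

In every configuration the drift is at most $N$. So for $t\ge T+s$,

$$\frac{d}{dt}E|a_t|\le-\tfrac16E|a_t|+2(1+t)N^2\exp(-d^{K+2}).$$

Integrate, using $N\le\exp(d^{K+1})$ and $e^{(T+s)/6}\le d^3$. For $t<T+s$ the claim is trivial. ∎

*Proof of Theorem 1(b).* For the upper bound take $t=8\ln N$ in Lemma 4, and use $N\ge2^d$.

For the lower bound choose at least $N/(D+1)^3$ sites at mutual distances at least 4. No bond addresses two of them. Independently, each is left unaddressed up to time $\frac45\ln N$ with probability at least $N^{-4/5}$. With probability tending to one, all three opinions survive among them. ∎

In still larger lattices, rare large domains of the extreme parties must occur. We do not show that they shrink. We use instead that two disjoint domains cannot both conquer the lattice under the same clocks. This is an argument about intersecting families, in the spirit of Erdős, Ko and Rado [10].

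*Proof of Theorem 1(a).* Let $t_*=d^{K+4}$ and $R=10t_*$. Call $x$ *bad* if at time $t_*$ there is an escape beyond distance $R$, or if $\sigma_{t_*}(x)\ne2$. Let $B$ be the set of bad sites.

Attach to each site its initial opinion and the clocks of its bonds in the positive directions. Whether $x$ is bad depends only on these data in the ball of radius $R+2$ around $x$, its *window*. The same window occurs in a lattice of side $\min(L,2R+5)$. So (2) and Lemma 4, with $K+4$ in place of $K$, give for every $L$

$$\Pr(x\text{ is bad})\le\delta:=\exp(-d^{K+3}).$$

We divide the lattice into cells by the usual shifted-grid construction. Let $W=2R+4$. For each $j=0,\dots,d$, delete the sites having some coordinate with $\lfloor x_i/W\rfloor\equiv j\pmod{d+1}$. This leaves blocks of side at most $dW$, separated by more than $W$ in the maximum norm. A site has only $d$ coordinates, so it survives for some $j$. Assign it to its block for the least such $j$. The sites assigned to one block form a *cell*. Each window meets at most one cell for each $j$, hence at most $d+1$ cells.

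For a set $X$ of cells, let $X^+$ be the set of sites whose windows meet a cell of $X$. Put $V=((d+4)W)^d=\exp(O(d\ln d))$. For a single cell $\kappa$ we have $|\kappa^+|\le V$. We make two comparisons with independent random sets of cells.

*First, $B$ can be coupled to lie inside $X^+$, where $X$ contains each cell independently with probability $p=V\delta^{1/(d+1)}$.*

Reveal the data cell by cell. The conditional probability that $x$ is bad is a martingale which starts at most at $\delta$ and changes at most $d+1$ times. If $x$ is bad, it is therefore multiplied by at least $\delta^{-1/(d+1)}$ at some cell meeting its window. Mark a cell $\kappa$ if this happens there for some $x\in\kappa^+$. By Markov's inequality, each cell is marked with conditional probability at most $p$ given the past. This gives the coupling.

*Second, $B$ can be coupled to be disjoint from $Y^+$, where $Y$ contains each cell independently with probability $1/(4V)$.*

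We use the thinning argument of Liggett, Schonmann and Stacey [11]. Call $\kappa$ *clean* if $\kappa^+$ has no bad site. This fails with probability at most $V\delta$. It is independent of the joint status of all cells except at most $V$ near ones, those within maximum-norm distance $2W$. Select cells independently with probability $\theta=1/(2V)$, and call a cell *chosen* if it is selected and clean.

We claim that $\kappa$ is unclean with probability at most $\theta$, given any pattern of chosen and unchosen cells on a set $S\not\ni\kappa$. Use induction on $|S|$. First condition on the pattern on the far cells of $S$, and on the selection of those near cells that are to be chosen. This does not affect $\kappa$. The rest of the pattern occurs if those near cells are clean and the other near cells of $S$ are unselected. By the induction hypothesis, applied to the far cells, this has conditional probability at least $1-V\theta=\frac12$. So the probability in the claim is at most $2V\delta\le\theta$.

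Each cell is therefore chosen with conditional probability at least $\theta(1-\theta)\ge1/(4V)$, which gives the second coupling.

From time $t_*$ on, run with the same clocks the two-opinion model in which an addressed site takes the majority of itself and the pair. This rule is monotone and treats both opinions alike. Started from the indicator of $B$, it dominates $a_t$.

Unless it starts from a chessboard, this model almost surely ends in a consensus. Indeed an agreeing pair always remains, and can convert the whole lattice by a finite sequence of rings. The set $B$ is a chessboard with probability at most $2\delta$.

Fix the clocks after $t_*$, which are independent of $B$. Let $\mathcal F$ be the family of starting sets that eventually fill the lattice. It is increasing. The complement of a member eventually becomes empty, so $\mathcal F$ has no two disjoint members. Put $\zeta=\Pr(B\in\mathcal F)$.

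The first comparison gives $\Pr(X^+\in\mathcal F)\ge\zeta$. The set $Y$ dominates the union of $n=\lfloor1/(4Vp)\rfloor$ independent copies of $X$, so

$$\Pr(Y^+\notin\mathcal F)\le(1-\zeta)^n .$$

In the second comparison, $B\in\mathcal F$ forces $Y^+\notin\mathcal F$. Hence $\zeta\le(1-\zeta)^n\le1/(1+n\zeta)$, and so $\zeta\le n^{-1/2}$.

For large $d$ we have $n\ge\exp(d^{K+2}/2)$. Averaging over the clocks, opinion 2 fails to take over with probability at most $n^{-1/2}+2\delta\le\exp(-d^K)$. ∎

Thus in high dimensions the success of three parties is not an accident of small lattices, and it does not fade to the mean field value of one half. A pair convinces many neighbours at once, the resulting correlations give the centre an advantage of order $1/d$, and this is enough to win everybody over.

&nbsp;

[1] D. Stauffer, *How many different parties can join into one stable government?*, arXiv:cond-mat/0307352 (2003).

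[2] K. Sznajd-Weron and J. Sznajd, Int. J. Mod. Phys. C 11, 1157 (2000).

[3] D. Stauffer, Int. J. Mod. Phys. C 13, 315 (2002).

[4] C. Schulze, Int. J. Mod. Phys. C 15, 867 (2004); arXiv:cond-mat/0402397.

[5] A. M. Timpanaro and C. P. C. Prado, *A generalized Sznajd model*, arXiv:0905.0389 (2009); for general confidence rules see also arXiv:1205.3008 (2012).

[6] R. Morris, *Zero-temperature Glauber dynamics on $\mathbb Z^d$*, Probab. Theory Relat. Fields 149, 417 (2011); arXiv:0809.0353.

[7] J. Balogh, B. Bollobás and R. Morris, Combin. Probab. Comput. 18, 17 (2009).

[8] T. M. Liggett, *Interacting Particle Systems*, Springer (1985), Chapter I.

[9] D. A. Freedman, Ann. Probab. 3, 100 (1975); for continuous time see S. van de Geer, Ann. Statist. 23, 1779 (1995).

[10] P. Erdős, C. Ko and R. Rado, Quart. J. Math. Oxford 12, 313 (1961).

[11] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. 25, 71 (1997).
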